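\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\chat}{\hat{\C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\upT}{\mathsf{T}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

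\begin{document}

\title[Generic Dirichlet tessellations of hyperbolic 3-manifolds]{
   Generic Dirichlet tessellations \\ of hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
   A torsion-free Kleinian group and a point of hyperbolic $3$-space determine a
   tiling by Dirichlet polyhedra. We show that for a generic point exactly three
   tiles meet along each edge and exactly four at each vertex. The only exceptions
   come from cusps with a rectangular lattice, and we describe them. This settles the
   genericity conjecture of \textsc{J{\o}rgensen} and \textsc{Marden} for such groups.
   The proof replaces the point by a horosphere, which turns a persistent
   degeneracy into a statement about rational functions of one variable. Furthermore,
   we determine the number of tiles at the ideal vertices. Finally, we conclude that
   every closed orientable hyperbolic $3$-manifold has a Delaunay triangulation with a
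   single vertex.
\end{abstract}

\maketitle

\section{Introduction}
A discrete set of points in a space of constant curvature divides the space into
Voronoi cells. Dual to them is the Delaunay tessellation, whose cells are spanned by
the points on \emph{empty spheres}. In dimension $3$ a small perturbation of the points
makes every Delaunay cell a simplex. Then three Voronoi cells meet along each edge and
four at each vertex, and the tiling is called \emph{simple}. This argument moves the
points independently. It is not available for an orbit $\Gamma p$ of a discrete group,
where infinitely many conditions have to be met by moving the single
\emph{centre}~$p$. The Voronoi cells of an orbit are the \emph{Dirichlet polyhedra} of
$\Gamma$.

Dirichlet polyhedra are the standard fundamental domains of hyperbolic geometry, and
their generic shape has been studied for a long time. For Fuchsian groups it is
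described by \textsc{A.~Beardon} \cite[\S9.4]{Beardon}. In 1988
\textsc{T.~J{\o}rgensen} and \textsc{A.~Marden} stated that the Dirichlet tiling of a
torsion-free Kleinian group is simple for generic centres, up to exceptions associated
with parabolic elements \cite{JM}. Two decades later \textsc{R.~D\'iaz} and
\textsc{A.~Ushijima} found a gap in the proof: certain algebraic equations in $p$ had
not been shown to be non-trivial. They gave a complete argument in dimension $2$
\cite{DU}.

The problem reappeared in the work of \textsc{M.~Kapovich} on fundamental groups of
projective varieties. There the combinatorics of a Dirichlet tiling governs the
singularities of a variety built from it. He formulated generic simplicity as a
conjecture. For a class containing the torsion-free groups without parabolic elements
he proved that the generic tiling is simple \emph{away from its vertices}
\cite{Kapovich}. To the best of our knowledge the vertices have remained open, even for
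closed manifolds. Cyclic groups are an exception: they were analysed in detail by
\textsc{T.~J{\o}rgensen} \cite{Jorgensen} and by \textsc{T.~Drumm} and
\textsc{J.~Poritz} \cite{DP}.

Delaunay cells can be viewed as faces of a convex hull in Minkowski space. This goes
back to \textsc{D.~Epstein} and \textsc{R.~Penner} for horospheres \cite{EP} and to
\textsc{M.~N\"a\"at\"anen} and \textsc{R.~Penner} for points \cite{NP}. In his theory of
decorated hyperbolic surfaces \textsc{C.~Lutz} treats points, circles, horocycles and
hypercycles as elements of one vector space of matrices. Each cell is encoded by a
\emph{face-vector}, whose equations do not depend on the types of the vertices
\cite{Lutz}. We use this term in a similar linear model. A degeneracy which persists for an open set of
centres is a polynomial identity. So it is still present when the centre is replaced
by a horosphere, and there it can be examined with M\"obius geometry.

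\subsection{Statements of the article}
Throughout, $\Gamma<\PSL(2;\C)$ is discrete and torsion-free. It need not be finitely
generated. A \emph{cusp rectangle} is a set
$\{y,\alpha y,\beta y,\alpha\beta y\}\subset\HH$, where $\alpha$ and $\beta$ generate
the stabiliser of a parabolic fixed point of rank two and act on its horospheres by
orthogonal translations.

The main result is Theorem \ref{theorem:main}. It holds for all centres $p$ outside a
countable union of proper algebraic subsets of $\HH$, and says that the points of
$\Gamma p$ on any empty sphere are the vertices of
\begin{itemize}
   \item a simplex, or
   \item a cusp rectangle, or
   \item a pyramid over a cusp rectangle.
\end{itemize}
In particular, the generic Dirichlet tiling is simple if $\HH/\Gamma$ has no
rectangular cusp (Corollary \ref{cor:simple}). The exception cannot be removed (Example
\ref{ex:rectangle}). Theorem \ref{theorem:ideal} is the corresponding result for empty
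horospheres, that is, for ideal vertices of the tiling. For a closed manifold the good
centres form an open and dense set, and each of them is the only vertex of a geodesic
triangulation (Theorem \ref{theorem:closed}). For the related problem of ideal
triangulations of cusped manifolds see the recent work of \textsc{H.~Ge} \cite{Ge}.

The new step is Proposition \ref{prop:five}: five elements of $\Gamma$ which
persistently send the centre to a common sphere, while no four send it to a circle,
agree at a point at infinity. Some of the other ingredients are classical. The
cross-ratio argument for four elements follows the treatment of Fuchsian groups in
\cite{Beardon}. Counting degrees in an adjugate matrix is a standard device for spaces
of singular matrices (compare \cite{EH}). We claim no novelty for the statement about
cyclic groups in Proposition \ref{prop:elementary} (see \cite{DP, Kapovich}), but
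include a short proof.

\subsection{Outline of the article}
Section \ref{sec:local} sets up the linear model, computes a determinant of four
horospheres and treats orbits of elementary groups. In section \ref{sec:global} we
reduce the main theorem to sets of four and five group elements and analyse these
sets. That section ends with the ideal vertices. Section \ref{sec:centres} contains
the application to closed manifolds and some examples.

\subsection{Open questions}
Our proof uses that the elements of $\Gamma$ act holomorphically at infinity. We do not
treat groups with orientation-reversing elements or with torsion, nor dimensions
greater than three. It would also be interesting to bound, in terms of the volume and
the injectivity radius of a closed manifold, how close to degenerate the Delaunay
tetrahedra of the best centre can be.

\section{The local geometry}\label{sec:local}
For background on hyperbolic space and discrete groups we refer to
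\cite{Beardon, Ratcliffe}.

\subsection{Points, horospheres and face-vectors}
Let $V=\Herm(2)$. We write its elements and its bilinear form of signature $(3,1)$ as
\[
   x=(x_+,x_-,x_*)=\begin{pmatrix}x_+&x_*\\ \bar x_*&x_-\end{pmatrix},
   \qquad
   \ip{x}{y}=-\tfrac12(x_+y_-+x_-y_+)+\re(x_*\bar y_*).
\]
Hyperbolic space is $\HH=\{\ip{x}{x}=-1,\ x_+>0\}$, with
$\cosh\dist(x,y)=-\ip{x}{y}$. The future-directed null vectors are the matrices
$z\bar z^{\upT}$ with $0\neq z\in\C^2$. They represent horospheres centred at
$[z]\in\chat$. An element $\gamma\in\PSL(2;\C)$ with lift $g\in\SL(2;\C)$ acts linearly
by $\gamma x=gx\bar g^{\upT}$. For instance, the loxodromic transformation
$\zeta\mapsto\ee^{\ell+\ii\theta}\zeta$ of $\chat$ acts by
\begin{equation}\label{eq:loxodromic}
   (x_+,x_-,x_*)\longmapsto(\ee^{\ell}x_+,\,\ee^{-\ell}x_-,\,\ee^{\ii\theta}x_*).
\end{equation}

A \emph{face-vector} of $x_0,\dotsc,x_m\in V$ is a vector $c\neq0$ such that
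$\ip{x_i}{c}$ does not depend on $i$. In \cite{Lutz} the common value is normalised to
$-1$. We omit the normalisation so that face-vectors can depend polynomially on the
data. Points of $\HH$ lie on a sphere iff they have a timelike face-vector, and on a
horosphere iff they have a null one. Affine dependence always refers to the vector
space $V$.

\begin{lemma}\label{lemma:basic}
   Among distinct points on a sphere or horosphere of $\HH$, any three are affinely
   independent and any five are affinely dependent. Affinely independent ones are
   linearly independent, and hence span a non-degenerate hyperbolic simplex.
\end{lemma}
\begin{proof}
   An affine line meets $\HH$ in at most two points. All the given points lie in an
   affine hyperplane of $V$ which does not contain the origin.
\end{proof}

Consider distinct elements $\gamma_i\in\PSL(2;\C)$ with lifts $g_i$. Denote the
determinant of $z,z'\in\C^2$ by $z\wedge z'$ and put
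\[
   q_{ij}(z)=g_iz\wedge g_jz .
\]
For $i\neq j$ this is a non-zero binary quadratic form. Its zeros are the points of
$\chat$ at which $\gamma_i$ and $\gamma_j$ agree. For a quadruple
$\gamma_1,\dotsc,\gamma_4$ define
\[
   P=q_{13}q_{24},\qquad Q=q_{14}q_{23},\qquad\text{so that}\qquad P-Q=q_{12}q_{34}.
\]
The rational function $R=P/Q$ is the cross-ratio of the four image points. We call it
the \emph{cross-ratio of the quadruple}. Reordering the quadruple composes $R$ with a
M\"obius transformation.

The complexification of $V$ is the space of all complex $2\times2$ matrices, and every
polynomial on $V$ extends to it. A bar over a polynomial or rational function denotes
conjugation of its coefficients.

\begin{lemma}[determinant of four horospheres]\label{lemma:determinant}
   Up to a non-zero constant factor, for all $z,w\in\C^2$ and $x=zw^{\upT}$,
   \[
      \det(\gamma_1x,\dotsc,\gamma_4x)=P(z)\bar Q(w)-Q(z)\bar P(w).
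   \]
\end{lemma}
\begin{proof}
   We have $\gamma_ix=a_ib_i^{\upT}$ with $a_i=g_iz$ and $b_i=\bar g_iw$. So we have to
   compare $\det(a_1b_1^{\upT},\dotsc,a_4b_4^{\upT})$ with
   \[
      (a_1\wedge a_3)(a_2\wedge a_4)(b_1\wedge b_4)(b_2\wedge b_3)
      -(a_1\wedge a_4)(a_2\wedge a_3)(b_1\wedge b_3)(b_2\wedge b_4).
   \]
   Both expressions are linear in each of the eight vectors and invariant under
   $\SL(2;\C)\times\SL(2;\C)$. Hence it suffices to consider $a_1=b_1=(0,1)$,
   $a_2=b_2=(1,0)$, $a_3=b_3=(1,1)$, $a_4=(1,s)$ and $b_4=(1,t)$. Then both are
   non-zero constant multiples of $s-t$.
\end{proof}

\subsection{Orbits of elementary groups}
By an \emph{elementary group} we mean either a cyclic group generated by a conjugate
of \eqref{eq:loxodromic} with $\ell>0$, or a conjugate of a lattice $\Lambda$ of
translations of $\C$ of rank one or two. We call these groups loxodromic and parabolic,
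respectively.

\begin{proposition}[Delaunay cells of elementary groups]\label{prop:elementary}
   Let $G$ be an elementary group and $y\in\HH$. Let $c$ be a point of $\HH$, or a
   future-directed null vector whose centre is not fixed by $G$. Then the set of points
   of $Gy$ minimising $-\ip{\cdot}{c}$ is affinely independent or a cusp rectangle
   of~$G$.
\end{proposition}
\begin{proof}
   Let $G$ be parabolic and fix $\infty$ in the upper half-space model. All points of
   $Gy$ have the same height. On them $-\ip{\cdot}{c}$ increases with the Euclidean
   distance between their vertical projection and that of $c$. So the minimisers project
   to the points of a translate of $\Lambda$ on an empty circle. No two of these are
   congruent modulo $2\Lambda$, since their midpoint would be inside the circle. Thus
   there are at most four. If there are four, then $\Lambda$ has rank two and any three
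   of them span a lattice triangle of minimal area. Hence they form a parallelogram
   whose sides generate $\Lambda$. Being inscribed, it is a rectangle.

   Now let $G$ be generated by the transformation $\gamma$ in \eqref{eq:loxodromic}.
   Then
   \begin{equation}\label{eq:sequence}
      f(n)=-\ip{\gamma^ny}{c}
      =a_+\ee^{n\ell}+a_-\ee^{-n\ell}+\re(b\,\ee^{\ii n\theta})
   \end{equation}
   with $a_\pm>0$ and $b\in\C$. By Lemma \ref{lemma:four_minima} below, the set
   $M\subset\Z$ of minimisers has at most four elements. Suppose that it has four and
   that the corresponding points are affinely dependent.

   If $y_*=0$ or $\ee^{\ii\theta}=\pm1$, then $f(n)$ is the sum of
   $A\cosh((n-n_0)\ell)$, with $A>0$ and $n_0\in\R$, and a function of the parity of $n$.
   A parity class contains at most two minimisers, and it contains two only if $n_0$ is
   an integer of the other parity. This contradicts $|M|=4$.

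   Otherwise the affine functions on $V$ restrict on the orbit to the five-dimensional
   space of sequences spanned by $1$, $\ee^{\pm n\ell}$, $\cos n\theta$ and
   $\sin n\theta$. By dependence, those vanishing on $M$ form a subspace of dimension
   at least two. It contains $f_0=f-\min f$ and some $h\neq0$ without
   $\ee^{n\ell}$-term. The set of $\lambda\in\R$ with $f_0+\lambda h\geq0$ on $\Z$ is a
   non-empty closed interval different from $\R$. Let $\lambda$ be an endpoint and write
   \[
      (f_0+\lambda h)(n)=a_+\ee^{n\ell}+a_-'\ee^{-n\ell}+T(n\theta)
   \]
   with a trigonometric polynomial $T$. Clearly $a_-'\geq0$. If $a_-'=0$, then
   $T(m\theta)<0$ for $m\in M$. There are integers $n\to-\infty$ with
   $\ee^{\ii n\theta}\to\ee^{\ii m\theta}$, and along them the sequence would become
   negative. So $a_-'>0$. By Lemma \ref{lemma:four_minima}, $f_0+\lambda h$ has no
   zeros outside $M$. Therefore $|h|$ is bounded by a multiple of $f_0+\lambda h$. But
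   then $\lambda$ is not an endpoint.
\end{proof}

\begin{lemma}\label{lemma:four_minima}
   For any $a_\pm>0$, $b\in\C$, $\ell>0$ and $\theta\in\R$, the right-hand side of
   \eqref{eq:sequence} attains its minimum over $\Z$ at most four times.
\end{lemma}
\begin{proof}
   Up to a positive factor the sequence is $F(s+n\ell,\,t+n\theta)$ for some
   $s,t\in\R$, where $F(s,t)=\cosh s-\kappa\cos t$ and $\kappa\geq0$. For each minimiser
   $n$ choose $m\in\Z$ with $t+n\theta+2\pi m\in[-\pi,\pi]$. Among five minimisers, two
   of the pairs $(n,m)$ are congruent modulo $2$. They are the terms $j=\pm1$ of an
   arithmetic progression in $\Z^2$. It gives a progression
   $(s_j,t_j)=(s_0+j\sigma,\,t_0+j\tau)$ with $\sigma\neq0$ and $|t_{\pm1}|\leq\pi$,
   such that $F_j=F(s_j,t_j)$ is minimal for $j=\pm1$. The second differences
   \[
      D_j=F_{j+1}-2F_j+F_{j-1}
      =2(\cosh\sigma-1)\cosh s_j+2\kappa(1-\cos\tau)\cos t_j
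   \]
   thus satisfy $D_0\leq0\leq D_{\pm1}$. The first inequality forces $\kappa>0$ and
   $\tau\neq0$. So $|t_0|<|t_j|\leq\pi$ for one $j\in\{\pm1\}$, and
   $\cos t_j<\cos t_0$. Together with $F_j\leq F_0$ this gives
   $\cosh s_j<\cosh s_0$. Hence $D_j<D_0$, a contradiction.
\end{proof}

\section{Kleinian groups and their tessellations}\label{sec:global}
\subsection{Elementary and singular sets}
We use two standard properties of a torsion-free discrete group $\Gamma<\PSL(2;\C)$
(see \cite[Chapter 5]{Beardon}). It acts freely on $\HH$, and the stabiliser
$\Gamma_\zeta$ of a point $\zeta\in\chat$ is trivial or an elementary group in the above
sense. In particular, all non-trivial elements of $\Gamma_\zeta$ have the same fixed
points.

\begin{definition}[elementary and singular sets]
   A finite set $E\subset\Gamma$ with at least two elements is \emph{elementary} if all
   its elements take the same value $\zeta$ at some point of $\chat$. Equivalently,
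   $E\subset\Gamma_\zeta\gamma$ for $\gamma\in E$. The set $E$ is \emph{singular} if the
   family $(\gamma x)_{\gamma\in E}$ is affinely dependent for every $x\in V$.
\end{definition}

Both properties are invariant under conjugation and under replacing $E$ by
$E\gamma^{-1}$. The latter amounts to the change of variable $x\mapsto\gamma x$. We use
this to assume that a chosen element of $E$ is the identity.

\begin{lemma}\label{lemma:union}
   If two elementary sets share two elements, their union is elementary.
\end{lemma}
\begin{proof}
   Let the shared elements be $1$ and $\gamma$. Every non-trivial element of either set
   has a fixed point in common with $\gamma$, and so has the same fixed points.
\end{proof}

\begin{lemma}[singular quadruples]\label{lemma:four}
   A quadruple in $\Gamma$ with constant cross-ratio is elementary. In particular, every
   singular quadruple is elementary.
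\end{lemma}
\begin{proof}
   The forms $P$, $Q$ and $P-Q=q_{12}q_{34}$ are non-zero and proportional. So
   $P=q_{13}q_{24}$ vanishes at a zero of $q_{12}$. Thus $\{\gamma_1,\gamma_2\}$, and
   likewise every other pair, is contained in an elementary triple. Hence there are two
   different elementary triples, and Lemma \ref{lemma:union} applies. For a singular
   quadruple the determinant in Lemma \ref{lemma:determinant} vanishes identically, so
   $P/Q$ is constant.
\end{proof}

\subsection{Generic Delaunay tessellations}
Fix an orthonormal basis of $V$. Let $K\subset\R$ be the countable field generated by
the matrix entries of the elements of $\Gamma$ acting on $V$.

\begin{definition}[generic centre]
   A point $p\in\HH$ is \emph{generic} if no non-zero homogeneous polynomial on $V$ with
   coefficients in $K$ vanishes at $p$.
\end{definition}

The non-generic points form a countable union of proper algebraic subsets of $\HH$.
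So the generic points are a dense $G_\delta$-set of full measure. Affine dependence is
expressed by the vanishing of minors. Therefore, if $p$ is generic and $Ep$ is affinely
dependent, then $E$ is singular.

For $c\in\HH$ let $N_p(c)$ be the finite set of points of $\Gamma p$ nearest to $c$. Its
hyperbolic convex hull is a \emph{Delaunay cell}. The \emph{Dirichlet tile} of
$y\in\Gamma p$ is $\{c\in\HH:y\in N_p(c)\}$.

\begin{theorem}[generic Delaunay cells]\label{theorem:main}
   Let $\Gamma<\PSL(2;\C)$ be discrete and torsion-free, and let $p\in\HH$ be generic.
   Then for every $c\in\HH$ the set $N_p(c)$ is one of the following:
   \begin{enumerate}[label=(\roman*)]
      \item the vertex set of a non-degenerate simplex of dimension at most three;
      \item a cusp rectangle;
      \item a cusp rectangle together with one point outside its plane.
   \end{enumerate}
\end{theorem}
\begin{proof}
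   If $N_p(c)$ is affinely independent we are in case (i). Otherwise let $Ep$ be any
   minimal affinely dependent subset. By Lemma \ref{lemma:basic} it has four or five
   elements, and $E$ is singular because $p$ is generic. Lemma \ref{lemma:four}, or
   Proposition \ref{prop:five} below, shows that $E\subset\Gamma_\zeta\gamma$ for some
   $\zeta$ and $\gamma$. The points of the orbit $\Gamma_\zeta(\gamma p)$ nearest to $c$
   form the set $N_p(c)\cap\Gamma_\zeta\gamma p$, which contains $Ep$. By Proposition
   \ref{prop:elementary} this set is a cusp rectangle, and so it equals $Ep$.

   Thus every minimal dependent subset is a cusp rectangle, and it corresponds to a
   maximal elementary subset of $\{\gamma:\gamma p\in N_p(c)\}$. By Lemma
   \ref{lemma:union}, two different minimal dependent subsets share at most one point.

   Suppose $N_p(c)$ had two points outside $Ep$. Together with three points of $Ep$ they
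   would be dependent. So these five points would contain a second rectangle, sharing at
   least two points with $Ep$. This is impossible. For the same reason a point outside
   $Ep$ is independent of any three points of $Ep$.
\end{proof}

\begin{corollary}[generic Dirichlet tilings]\label{cor:simple}
   For generic $p$ every edge of the Dirichlet tiling belongs to exactly three tiles and
   every vertex to exactly four, with the following exception. An edge dual to a cusp
   rectangle belongs to four tiles, and its endpoints in $\HH$ belong to five. In
   particular, the tiling is simple if no maximal parabolic subgroup of $\Gamma$ is a
   rectangular lattice of rank two.
\end{corollary}
\begin{proof}
   The tiles containing $c$ correspond to the points of $N_p(c)$. The point $c$ is
   interior to an edge, or is a vertex, iff the affine span of $N_p(c)$ has dimension two
   or three, respectively.
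\end{proof}

\subsection{Singular quintuples}
We now prove the statement about five elements which was used above.

\begin{proposition}[singular quintuples]\label{prop:five}
   Let $E=\{\gamma_0,\dotsc,\gamma_4\}\subset\Gamma$ be a singular set of five elements.
   Suppose there is $p\in\HH$ such that the points $\gamma_ip$ lie on a sphere and any
   four of them are affinely independent. Then $E$ is elementary.
\end{proposition}
\begin{proof}
   Suppose that $E$ contains no elementary quadruple. Then it contains an elementary
   triple by Lemma \ref{lemma:triple_exists}, and it contains none by Lemma
   \ref{lemma:no_triple}. Hence $E$ contains an elementary quadruple, and Lemma
   \ref{lemma:quadruple} shows that $E$ is elementary.
\end{proof}

In the rest of this subsection $E$ and $p$ satisfy the hypotheses of the proposition.
A \emph{form} is a real homogeneous polynomial on $V$. Define the quartic forms
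\[
   \Delta_i(x)=(-1)^i\det(\gamma_jx)_{j\neq i},\qquad i=0,\dotsc,4 .
\]
By Lemma \ref{lemma:basic}, none of them vanishes at $p$.

\begin{lemma}[polynomial face-vector]\label{lemma:degrees}
   There are homogeneous polynomial maps $c\colon V\to V$ and $k\colon V\to\R^5$, and a
   form $H$, such that
   \begin{enumerate}[label=(\roman*)]
      \item $\ip{\gamma_ix}{c(x)}$ does not depend on $i$, and $c(p)$ is timelike;
      \item $\sum_ik_i(x)\,\gamma_ix=0$ and $\Delta_i=Hk_i$ for all $i$;
      \item $\deg c\geq1$ and $\deg c+\deg k\leq3$.
   \end{enumerate}
   In particular, $d=\deg H=4-\deg k$ is at least $2$, and $c$ is linear if $d=2$.
\end{lemma}
\begin{proof}
   Let $W=\{a\in\R^5:\sum a_i=0\}$ and define $L(x)\colon W\to V$ by
   $L(x)a=\sum a_i\gamma_ix$. This is a $4\times4$ matrix of linear forms. It is singular
   for all $x$ and has rank three at $p$. So its adjugate is a matrix of cubic forms of
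   rank one, which does not vanish at $p$. By unique factorisation,
   \[
      \adj L(x)=k(x)\,\ip{c(x)}{\cdot\,}
   \]
   with homogeneous polynomial maps $k\colon V\to W$ and $c\colon V\to V$, where the
   entries of $k$ have no common factor. We divide $c$ by the greatest common divisor of
   its entries. Then $\deg c+\deg k\leq3$.

   The identities $L\adj L=0=(\adj L)L$ show that $\sum k_i(x)\gamma_ix=0$ and that
   $c(x)$ is orthogonal to all $\gamma_ix-\gamma_jx$. At $p$ the face-vector is unique
   up to scale, so $c(p)\neq0$ is a multiple of the centre of the sphere. If $c$ were
   constant, the timelike vectors $\gamma_i^{-1}c$ would all coincide. This is impossible
   because $\Gamma$ acts freely.

   Finally, Cramer's rule gives $\sum\Delta_i(x)\gamma_ix=0$. Near $p$ the vectors
   $\gamma_ix$ span $V$, so $(\Delta_i)$ is proportional to $(k_i)$. The factor $H$ is a
   polynomial since the $k_i$ have no common factor.
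\end{proof}

\begin{lemma}\label{lemma:quadruple}
   If $E$ contains an elementary quadruple, then $E$ is elementary.
\end{lemma}
\begin{proof}
   Assume $\gamma_0=1$ and $\gamma_1,\gamma_2,\gamma_3\in\Gamma_\infty$. If
   $\Gamma_\infty$ were parabolic, the points $\gamma_0p,\dotsc,\gamma_3p$ would have both
   a null and a timelike face-vector. They would then be affinely dependent. So we may
   assume that $\gamma_0,\dotsc,\gamma_3$ have the form \eqref{eq:loxodromic}, with
   distinct parameters $\ell_i$.

   They belong to the four-dimensional space $\mathcal{A}\cong\R\oplus\R\oplus\C$ of
   operators which multiply $x_+$, $x_-$ and $x_*$ by scalars. The operators
   $\gamma_i-1$, $i=1,2,3$, are linearly independent. For every $x$ the functional
   $T\mapsto\ip{Tx}{c(x)}$ on $\mathcal{A}$ vanishes on them, so it is a multiple of one
   fixed functional. This means
   \begin{equation}\label{eq:abelian_face_vector}
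      x_+c_-=\lambda_+\mu,\qquad x_-c_+=\lambda_-\mu,\qquad x_*\bar c_*=\lambda_*\mu,
   \end{equation}
   where $\mu\neq0$ is a form of degree $1+\deg c$, and the constants $\lambda_\pm\in\R$
   and $\lambda_*\in\C$ are not all zero. We have $\lambda_*\neq0$, for otherwise the four
   points $(\ee^{\ell_i},\ee^{-\ell_i})$ of a hyperbola would be collinear.

   Since $p$ and $c(p)$ are timelike, also $\lambda_\pm\neq0$. Thus $\mu$ is divisible by
   $x_+$, $x_-$ and $x_*$. Being real, it is divisible by $\bar x_*$ as well. Hence
   $\deg c\geq3$ and $k$ is constant. Now $\sum k_i\gamma_i=0$ with $k_4\neq0$. So
   $\gamma_4\in\mathcal{A}$, and $\gamma_4$ fixes $\infty$.
\end{proof}

Next we replace the point $x$ by a complexified horosphere $zw^{\upT}$. Let
$R_i=P_i/Q_i$ be the cross-ratio of the quadruple $E\setminus\{\gamma_i\}$.

\begin{lemma}[factorisation of the cross-ratios]\label{lemma:factorisation}
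   Suppose that $E$ contains no elementary quadruple. Then there is a rational function
   $\psi$ on $\chat$ with $\deg\psi\geq d\geq2$ such that every $R_i$ is a rational
   function of $\psi$.
\end{lemma}
\begin{proof}
   By Lemma \ref{lemma:four} no $R_i$ is constant. By L\"uroth's theorem the field
   $\C(R_0,\dotsc,R_4)$ is generated by a single rational function $\psi$. We have to bound
   its degree.

   The polynomial $h(z,w)=H(zw^{\upT})$ has bidegree $(d,d)$. By Lemmas
   \ref{lemma:determinant} and \ref{lemma:degrees} it divides each of the five non-zero
   polynomials
   \begin{equation}\label{eq:bidegree}
      P_i(z)\bar Q_i(w)-Q_i(z)\bar P_i(w).
   \end{equation}

   We claim that there is no $z\neq0$ with $h(z,\cdot)\equiv0$. For such a $z$ we would
   have $P_i(z)=Q_i(z)=0$ for all $i$, because $\bar P_i$ and $\bar Q_i$ are linearly
   independent. Each quadratic factor of $P_i$ shares an index with each quadratic factor
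   of $Q_i$. So every quadruple in $E$ would contain three elements which agree at $[z]$.
   Take one such triple, and a second one in a quadruple omitting an element of the
   first. The two triples intersect. Hence four elements agree at $[z]$, contrary to our
   assumption.

   Let $S\subset\chat$ be a finite set which contains the zeros of all $Q_i$ and the
   critical points of $R_0$. Since $\psi$ is a rational expression in the $R_i$, we can
   enlarge $S$ so that outside $S$ the value of $\psi$ is determined by the values of the
   $R_i$. By the claim, all but finitely many $[w]\in\chat$ have the properties that
   $h(\cdot,w)$ has no root in $S$ and that all $\bar Q_i(w)\neq0$. Fix such a $w$. By
   \eqref{eq:bidegree}, every root $z$ of $h(\cdot,w)$ satisfies $R_i(z)=\bar R_i(w)$ for
   all $i$. It is a simple root, since it is not a critical point of $R_0$. So $\psi$
   takes the same value at $d$ distinct points.
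\end{proof}

\begin{lemma}\label{lemma:triple_exists}
   If $E$ contains no elementary quadruple, then it contains an elementary triple.
\end{lemma}
\begin{proof}
   Suppose otherwise. Let $Z_{ij}$ be the zero divisor of $q_{ij}$ on $\chat$. It has
   degree two, and $Z_{ij}$ and $Z_{il}$ are disjoint for distinct $i,j,l$. Thus the
   cross-ratio $q_{01}q_{23}/(q_{02}q_{13})$ has zero divisor $Z_{01}+Z_{23}$. By Lemma
   \ref{lemma:factorisation} this is the pull-back of a divisor under $\psi$. So is
   $Z_{01}+Z_{24}$, and so is the pointwise minimum of the two, which is $Z_{01}$. As
   $\deg\psi\geq2$, we conclude that $\deg\psi=2$ and that $Z_{01}$ is a fibre of $\psi$.
   The same holds for every $Z_{ij}$. Hence all $q_{ij}$ lie in the two-dimensional space
   spanned by the numerator and denominator of $\psi$. In particular, $q_{01}$, $q_{02}$
   and $q_{12}$ are linearly dependent.

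   Assume $g_0=1$ and write $g_j=t_j+v_j$ with $t_j\in\C$ and
   $v_j\in\mathfrak{sl}(2;\C)$. The map $v\mapsto z\wedge vz$ is a linear isomorphism from
   $\mathfrak{sl}(2;\C)$ to the binary quadratic forms. It identifies $q_{01}$ and $q_{02}$
   with $v_1$ and $v_2$. It identifies $q_{12}$ with the traceless part of
   $g_1^{-1}g_2=(t_1-v_1)(t_2+v_2)$, which is
   \[
      t_1v_2-t_2v_1-\tfrac12[v_1,v_2].
   \]
   So $v_1$, $v_2$ and $[v_1,v_2]$ are linearly dependent. Thus $v_1$ and $v_2$ generate
   a Lie algebra of dimension at most two. It is solvable, so they have a common
   eigenvector. This means that $\{\gamma_0,\gamma_1,\gamma_2\}$ is elementary.
\end{proof}

\begin{lemma}\label{lemma:no_triple}
   If $E$ contains no elementary quadruple, then it contains no elementary triple.
\end{lemma}
\begin{proof}
   Suppose that $\gamma_0=1$ and $\gamma_1,\gamma_2\in\Gamma_\infty$. By assumption,
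   neither $\gamma_3$ nor $\gamma_4$ fixes a fixed point of $\Gamma_\infty$.

   \emph{First, let $\Gamma_\infty$ be parabolic.} Subtract $\zeta$ from each of the
   points $\gamma_0\zeta,\gamma_1\zeta,\gamma_2\zeta,\gamma_j\zeta$, where $j=3,4$. The
   first three become constant. So the cross-ratio of this quadruple is a M\"obius
   transformation of
   \[
      f_j(\zeta)=\gamma_j\zeta-\zeta .
   \]
   This function has degree two, with poles $\infty$ and $\gamma_j^{-1}\infty$. By Lemma
   \ref{lemma:factorisation} both $f_3$ and $f_4$ are M\"obius transformations of $\psi$,
   so they have the same fibres. Hence $\gamma_3^{-1}\infty=\gamma_4^{-1}\infty$. Thus
   $\gamma_4\gamma_3^{-1}\in\Gamma_\infty$ is a translation by some $\tau\neq0$.

   Let $\pi\colon\HH\to\C$ be the vertical projection of the upper half-space. For
   $x\in\HH$ near $p$ the vector $c(x)$ is timelike, so the points $\gamma_ix$ lie on a
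   sphere with centre $o(x)\in\HH$. The points $x$, $\gamma_1x$ and $\gamma_2x$ have equal
   height, so $\pi(o(x))$ is the circumcentre of their projections. Therefore
   $\pi(o(x))-\pi(x)$ is constant. Likewise, $\pi(o(x))$ is equidistant from
   $\pi(\gamma_3x)$ and $\pi(\gamma_3x)+\tau$. It follows that
   \[
      \re\big(\bar\tau\,(\pi(\gamma_3x)-\pi(x))\big)
   \]
   is constant near $p$, and by analyticity on all of $\HH$. Letting $x$ tend to the
   boundary, we find that $\re(\bar\tau f_3)$ is constant. This is impossible for a
   non-constant rational function.

   \emph{Now let $\Gamma_\infty$ be loxodromic}, with fixed points $0$ and $\infty$.
   Dividing by $\zeta$, we see that the cross-ratio of $\gamma_0,\dotsc,\gamma_3$ is a
   M\"obius transformation of $(\gamma_3\zeta)/\zeta$. It has degree at most two. So
   $d=2$ by Lemma \ref{lemma:factorisation}, and $c$ is linear by Lemma
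   \ref{lemma:degrees}. In the notation of \eqref{eq:loxodromic}, the equations
   $\ip{\gamma_ix-x}{c(x)}=0$ for $i=1,2$ read
   \[
      (\ee^{\ell_i}-1)\,x_+c_-+(\ee^{-\ell_i}-1)\,x_-c_+
      =2\re\big((\ee^{\ii\theta_i}-1)\,x_*\bar c_*\big).
   \]
   The coefficient matrix on the left is invertible, since three points of a hyperbola
   are not collinear. Hence there are $\alpha,\beta\in\C$ with
   \[
      x_+c_-=\re(\alpha\,x_*\bar c_*),\qquad x_-c_+=\re(\beta\,x_*\bar c_*).
   \]
   Putting $x_*=0$ shows that the linear forms $c_\pm$ depend on $x_*$ alone. Let
   $a\in\C$ be the coefficient of $x_+$ in $\bar c_*$. Comparing the terms which contain
   $x_+$ gives
   \[
      c_-=\re(\alpha a\,x_*),\qquad 0=\re(\beta a\,x_*).
   \]
   So $a=0$ or $\beta=0$. In the first case $c_-\equiv0$, and in the second
   $c_+\equiv0$. Both contradict the fact that $c(p)$ is timelike.
\end{proof}

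\subsection{Ideal vertices}
A horosphere is \emph{empty} if its open horoball contains no point of $\Gamma p$. The
points of $\Gamma p$ on an empty horosphere centred at $\zeta$ correspond to the tiles
which contain a geodesic ray ending at $\zeta$.

\begin{theorem}[generic empty horospheres]\label{theorem:ideal}
   Let $p$ be generic and let $N\neq\emptyset$ be the set of points of $\Gamma p$ on an
   empty horosphere centred at $\zeta$. If $\zeta$ is a parabolic fixed point, then $N$ is
   a single orbit of $\Gamma_\zeta$. Otherwise $N$ has at most three points or is a cusp
   rectangle.
\end{theorem}
\begin{proof}
   Let $\zeta$ be fixed by a parabolic $\alpha\in\Gamma$. The corresponding null line is
   the image of $(\alpha-1)^2$, so it contains a vector $\xi\neq0$ defined over $K$. If
   $\gamma p,\gamma'p\in N$, then $\ip{p}{\gamma^{-1}\xi-\gamma'^{-1}\xi}=0$. By
   genericity $\gamma^{-1}\xi=\gamma'^{-1}\xi$, that is,
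   $\gamma'\gamma^{-1}\in\Gamma_\zeta$.

   There are no empty horospheres at a loxodromic fixed point. So assume that
   $\Gamma_\zeta$ is trivial, and let $Ep\subset N$ consist of four points. If $E$ is
   singular, then $Ep$ is a cusp rectangle by Lemma \ref{lemma:four} and Proposition
   \ref{prop:elementary}. By Lemma \ref{lemma:union} and the same proposition, two such
   rectangles in $N$ cannot share three points. Hence it suffices to show that $E$ is
   singular.

   Suppose it is not. The $3\times3$ minors of the differences $\gamma x-\gamma'x$ give a
   cubic face-vector $c(x)$ of $Ex$, defined over $K$, with $c(p)\neq0$. Since $c(p)$ is
   null and $p$ is generic, $\ip{c}{c}\equiv0$. Choose an open subset of $\HH$ on which
   $c\neq0$ and the map $x\mapsto[c(x)]\in\chat$ has constant rank $r$. The fibre over a
   point $[\xi]$ of the image spans a subspace of $V$ of dimension at least $4-r$. This
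   subspace is orthogonal to the differences of the four null vectors $\gamma^{-1}\xi$,
   $\gamma\in E$. So their affine span has dimension at most $r$.

   If $r=0$, the four null vectors coincide and $[c]$ is constant. Then $\zeta=[c(p)]$ has
   a non-trivial stabiliser, which we excluded. If $r=1$, two of the four are
   proportional. Then $[\xi]$ is one of finitely many fixed points, which contradicts
   $r=1$. If $r=2$, their determinant vanishes for an open set of $[\xi]$. By Lemma
   \ref{lemma:determinant} with $w=\bar z$, the cross-ratio of $E^{-1}$ is real on an open
   set, and so is constant. Thus $E^{-1}$ and $E$ are elementary. In the parabolic case
   $[c]$ is constant, contradicting $r=2$. In the loxodromic case we normalise $E$ as in
   Lemma \ref{lemma:quadruple}. The derivation of \eqref{eq:abelian_face_vector} and of
   $\lambda_*\neq0$ applies unchanged, and gives
   \[
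      \ip{c}{c}=\mu^2\left(\frac{|\lambda_*|^2}{|x_*|^2}
         -\frac{\lambda_+\lambda_-}{x_+x_-}\right)\not\equiv0 .
   \]
   This is again a contradiction.
\end{proof}

\section{The configuration space of centres}\label{sec:centres}
If $\Gamma$ is cocompact, the Delaunay cells of $\Gamma p$ form a locally finite,
$\Gamma$-invariant, face-to-face tessellation of $\HH$ (see \cite{DeBlois}). A
torsion-free group permutes these compact cells freely. So the tessellation descends to
$\HH/\Gamma$, where it has a single vertex. As usual, a \emph{geodesic triangulation} of
the quotient consists of non-degenerate hyperbolic tetrahedra with embedded interiors,
whose faces are paired by isometries.

\begin{theorem}[one-vertex Delaunay triangulations]\label{theorem:closed}
   Let $M$ be a closed orientable hyperbolic $3$-manifold. The points of $M$ whose
   Delaunay tessellation is a geodesic triangulation form an open and dense subset of full
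   measure. In particular, $M$ has a geodesic triangulation with exactly one vertex.
\end{theorem}
\begin{proof}
   Write $M=\HH/\Gamma$. There are no parabolic elements, so by Theorem
   \ref{theorem:main} the subset contains the images of all generic points. It remains to
   show that its complement is closed. Let $p_n\to p$, and let $E_np_n=N_{p_n}(c_n)$ be
   affinely dependent with $1\in E_n$. The distance from $c_n$ to these points is at most
   the diameter of $M$. After passing to a subsequence, $c_n\to c$ and $E_n=E$ is constant.
   Then $Ep\subset N_p(c)$ is affinely dependent.
\end{proof}

\begin{example}\label{ex:rectangle}
   Let $\Gamma$ be generated by $\zeta\mapsto\zeta+1$ and $\zeta\mapsto\zeta+\ii t$, where
   $t>0$. For every centre the tiles are vertical prisms over rectangles, and every edge
   belongs to four of them. So cusp rectangles have to be allowed in Theorem
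   \ref{theorem:main}.
\end{example}

\begin{example}
   A Fuchsian group $\Gamma<\PSL(2;\R)$ fixes a spacelike vector of $V$. This is a
   face-vector of every orbit, so every set of five elements is singular. Hence the
   equation for five points to have a common face-vector can hold identically even if the
   set is not elementary. This is why Proposition \ref{prop:five} asks for a sphere.
\end{example}

\begin{example}
   Let $\gamma$ be given by \eqref{eq:loxodromic} with $\ell>0$ and $\theta=\pi$. Checking
   eigenvalues gives
   \[
      \sinh(\ell)\,(\gamma^4-1)=\sinh(2\ell)\,(\gamma^3-\gamma).
   \]
   So $E=\{1,\gamma,\gamma^3,\gamma^4\}$ is singular. Normalise
   $\gamma^2p=(\cosh r,\cosh r,\sinh r)$, where $r$ is the distance from $p$ to the axis.
   The points $Ep$ lie on a sphere about $(\cosh r',\cosh r',\sinh r')$ as soon as
   \[
      2\tanh r\tanh r'=\cosh2\ell-\cosh\ell .
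   \]
   For small $\ell$ this can be solved for an open set of centres $p$. But the sphere
   contains $\gamma^2p$ in its interior. Thus algebra alone does not exclude degeneracies
   within a loxodromic subgroup, and the emptiness used in Proposition
   \ref{prop:elementary} is needed.
\end{example}

\end{document}
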